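\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\iO}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\mus}{\mu_\sigma}
\newcommand{\rhos}{\rho_\sigma}
\newcommand{\sq}{\sqrt\sigma}
\newcommand{\kM}{k_{\rm M}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\hm}{\widehat m}
\newcommand{\hr}{\widehat\rho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Phase segregation and the vanishing diffusion limit for all times in a nonstandard phase field system}
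\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Podio-Guidugli's model of phase segregation when the diffusion coefficient $\sigma$ of the order parameter tends to zero. Colli, Gilardi, Krej\v c\'\i\ and Sprekels identified the limit on bounded time intervals. Here time is unbounded. For a class of double-well potentials that includes the logarithmic one, every solution of the limit problem converges to an equilibrium. For generic data, an equilibrium reached in the bistable range consists of stable phases only, but it need not obey Maxwell's equal area rule. For such metastable two-phase states in a convex domain, we prove that the limit problem is a valid approximation precisely for times $o(\sigma^{-1/2})$. On the scale $\sigma^{-1/2}$ the phase boundaries move by an explicit nonlocal law, until Maxwell's rule is restored or one phase is exhausted. The resulting two-scale approximation holds uniformly on the whole time axis for the chemical potential, and for times $o(\sigma^{-1})$ for the order parameter. The data need not be prepared, and the interfaces need not be smooth.
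\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{align}
 &\bigl(1+2g(\rho)\bigr)\dt\mu+\mu\,g'(\rho)\,\dt\rho-\Delta\mu=0,\label{eqmu}\\
 &\dt\rho-\sigma\Delta\rho+f'(\rho)=\mu\,g'(\rho),\label{eqrho}\\
 &\dn\mu|_\Gamma=0\quad\hbox{and}\quad\sigma\,\dn\rho|_\Gamma=0,\label{bc}\\
 &\mu(0)=\mu_0\quad\hbox{and}\quad\rho(0)=\rho_0,\label{ic}
\end{align}
posed for all $t>0$ in a bounded domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$. The coefficient $\sigma\geq0$ is small, and no boundary condition is imposed on $\rho$ if $\sigma=0$.

The system is a viscous version of the model proposed by Podio-Guidugli \cite{Podio} for the segregation of two species on a lattice. The order parameter $\rho\in(0,1)$ is the density of one species, $\mu\geq0$ is the chemical potential, $f$ is a double-well potential, and $\sigma$ weighs the interfacial energy. In the original model, $g(\rho)=\rho$. For $\sigma>0$, well-posedness and a description of the $\omega$-limit set were obtained in \cite{CGPS3}, and existence for general nonlinearities and mobilities in \cite{CGPS7}.

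Colli, Gilardi, Krej\v c\'\i\ and Sprekels \cite{CGKS} proved that, on a fixed interval $(0,T)$, solutions converge along a subsequence as $\sigma\searrow0$ to a solution of the problem with $\sigma=0$. They also proved uniqueness for the latter when the mobility is constant, and later \cite{CGKS2} when it depends on $\mu$. A fixed time interval, however, does not show the phenomenon the model was made for: if $\sigma=0$, a continuous order parameter stays continuous, and sharp phases can only emerge as $t\to\infty$. Two questions thus remain. Does the limit problem segregate the phases? If so, does it predict the state that the system with small $\sigma>0$ actually reaches? We answer yes to the first and no to the second, and we determine what happens instead.

First, every solution of the limit problem converges as $t\to\infty$, under a condition that the logarithmic potential satisfies (Theorem~\ref{Stab}). The chemical potential tends to a constant $\mu_\infty$. For generic data, if $\mu_\infty$ lies in the bistable range, then the stable phases fill $\Omega$ up to a null set, which is their common boundary (Theorem~\ref{Gen}). The values of $\mu_\infty$ that occur with two phases are dense in that range.

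Second, the effect of a small $\sigma>0$ is described by our main result, Theorem~\ref{Main}. It states that
$$
 \mus(t)=\mu(t)+\hm(\sq\,t)-\mu_\infty+o(1)\qquad\hbox{uniformly for }0\leq t<\infty,
$$
where $\mu$ belongs to the limit problem and $\hm$ is found from one scalar ordinary differential equation. An analogous formula holds for $\rhos$ as long as $\sigma t\to0$. In particular, the approximation of \cite{CGKS} breaks down exactly at times of order $\sigma^{-1/2}$, and the limits $\sigma\searrow0$ and $t\to\infty$ do not commute.

Let us place these results and credit the methods. Stabilization without interfacial energy is delicate, because orbits are not known to be compact and the equilibria form an infinite-dimensional family. Our proof of Theorem~\ref{Stab} adapts the method of Andrews and Ball \cite{AB} and of Novick-Cohen and Pego \cite{NP}, which combines a family of Lyapunov functionals with a nondegeneracy condition. See also \cite{BS,KZ}, and \cite{KSZ} for systems with hysteresis. For a related nonlocal equation, Park and Pego \cite{PP} showed that convergence can fail in degenerate cases. Our barriers are of the type introduced by Fife and McLeod \cite{FM}; fronts in reaction-diffusion systems were treated by Chen \cite{Chen}. A succession of time scales like the one found here was derived formally for the mass-conserving Allen--Cahn equation by Rubinstein and Sternberg \cite{RS}, and individual stages were justified for that equation and for activator-inhibitor systems in \cite{Okada,HHM}. To our knowledge, neither the long-time behavior for $\sigma=0$ nor the limit on unbounded time intervals has been determined for \eqref{eqmu}--\eqref{ic}.

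Two further arguments are needed here. One shows that $\rho_0$ is Lipschitz continuous on the set of points attracted by the unstable phase, which forces this set to be null for generic data. The other, Lemma~\ref{Slave}, shows that $\iO(1+2g(\rho))\mu^2$ is almost conserved on time intervals of any length once the phases have separated, although the moving fronts dissipate an energy of order one.

The assumptions and results are stated in Section~\ref{Res}. Section~\ref{Est} contains estimates that are uniform in $\sigma$ and in time. The limit problem is studied in Section~\ref{Lim}, and the main theorem is proved in Section~\ref{Long}.

\section{Assumptions and results}\label{Res}

Let $\Omega\subset\mathbb R^3$ be open, bounded, connected and smooth, and set
$$
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\ \dn v=0\hbox{ on }\Gamma\}.
$$
We write $\|\cdot\|$ for the norm of $H$ and $\|\cdot\|_p$ for that of $L^p(\Omega)$. Balls, neighborhoods and boundaries are understood relative to $\Ob$.

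Our structural assumptions are
\begin{align}
 &f\in C^\infty(0,1),\quad \inf f''>-\infty,\quad f'(0+)=-\infty,\quad f'(1-)=+\infty,\label{hf}\\
 &g\in C^\infty([0,1]),\quad g\geq0,\quad g'>0,\label{hg}
\end{align}
and that $\varphi:=f'/g'$ satisfies, for some $0<\alpha_-<\alpha_+<1$,
\begin{equation}
 \varphi'<0\ \hbox{ in }(\alpha_-,\alpha_+),\qquad\varphi'>0\ \hbox{ outside }[\alpha_-,\alpha_+],\qquad\varphi(\alpha_-)>0.\label{hphi}
\end{equation}
The model case is $g(r)=r$ with the logarithmic potential
\begin{equation}
 f(r)=r\log r+(1-r)\log(1-r)+c_1r(1-r)+c_2r,\qquad c_1>2,\quad c_2\geq0.\label{log}
\end{equation}
We introduce the notations
$$
 a:=1+2g,\qquad F(r,k):=kg'(r)-f'(r),\qquad k_\pm:=\varphi(\alpha_\mp),\qquad I:=(k_-,k_+)\cap(0,\infty),
$$
and call $I$ the bistable range. For $k\in(k_-,k_+)$, the function $F(\cdot,k)$ has three zeros $r_-(k)<r_u(k)<r_+(k)$. We have $F_r<0$ at the stable phases $r_\pm(k)$, which increase with $k$, and $F_r>0$ at $r_u(k)$. The \emph{Maxwell value} $\kM$ is the unique $k\in(k_-,k_+)$ for which $F(\cdot,k)$ has zero integral over $(r_-(k),r_+(k))$. In the model case, $\kM=c_2$.

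We use the following classical facts on traveling waves (see \cite{FM,Chen}). For $k\in(k_-,k_+)$ there is a unique pair $(\gamma(k),U(\cdot,k))$ with
\begin{equation}
 \gamma U_z-U_{zz}=F(U,k),\qquad U(\pm\infty,k)=r_\pm(k),\qquad U(0,k)=r_u(k),\qquad U_z>0.\label{wave}
\end{equation}
It depends smoothly on $k$, and the speed $\gamma$ is strictly increasing with $\gamma(\kM)=0$. Locally uniformly in $k$, the derivative $U_k$ is bounded, and $U-r_\pm$, $U_z$, $U_{zz}$ decay exponentially as $z\to\pm\infty$.

As to the data, we assume
\begin{equation}
 \mu_0\in V\cap L^\infty(\Omega),\quad\mu_0\geq0,\qquad\rho_0\in X:=C^0(\Ob;(0,1)).\label{data}
\end{equation}
For $\sigma\in(0,1]$ we replace $\rho_0$ by functions $\rho_{0\sigma}\in W$, with values in a fixed compact subset of $(0,1)$, such that
\begin{equation}
 \rho_{0\sigma}\to\rho_0\ \hbox{ uniformly as }\sigma\searrow0,\qquad\sup_\sigma\|\sigma\Delta\rho_{0\sigma}\|_\infty<\infty.\label{datas}
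\end{equation}
One choice is $\rho_{0\sigma}=(1-\sigma\Delta)^{-1}\rho_0$. By \cite{CGPS7}, applied on successive time intervals, there is a global solution $(\mus,\rhos)$ with data $(\mu_0,\rho_{0\sigma})$ such that, for every $T$,
\begin{align}
 &\mus\in H^1(0,T;H)\cap L^2(0,T;W)\cap L^\infty(\Omega\times(0,T)),\qquad\mus\geq0,\label{regmu}\\
 &\rhos\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W).\notag
\end{align}
We fix such a solution. For $\sigma=0$, a solution is a pair $(\mu,\rho)$ in which, for every $T$, $\mu$ is as in \eqref{regmu} and $\rho\in H^1(0,T;H)$ takes values in a compact subset of $(0,1)$. We need the following variant of the results of \cite{CGKS}, whose proof is included.

\begin{proposition}\label{Finite}
Problem \eqref{eqmu}--\eqref{ic} with $\sigma=0$ has a unique solution $(\mu,\rho)$. For every $T>1$, as $\sigma\searrow0$, we have $\rhos\to\rho$ in $C^0(\Ob\times[0,T])$, $\mus\to\mu$ in $C^0([0,T];H)\cap C^0(\Ob\times[1,T])$, and $\dt\rhos\to\dt\rho$ in $C^0([1,T];H)$.
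\end{proposition}

Our first theorem requires that
\begin{equation}
 \hbox{$k^{-2}$ is a linear combination of $1$, $g\circ r_-$, $g\circ r_u$, $g\circ r_+$ on no subinterval of $I$.}\label{ND}
\end{equation}

\begin{theorem}\label{Stab}
Assume \eqref{ND}, and let $(\mu,\rho)$ be the solution for $\sigma=0$ with any data \eqref{data}. As $t\to\infty$, $\mu(t)$ converges uniformly to a constant $\mu_\infty$, and $\rho(x,t)$ converges for every $x\in\Ob$ to a zero $\rho_\infty(x)$ of $F(\cdot,\mu_\infty)$. Condition \eqref{ND} holds if $g$ is affine and $f$ is real analytic with $f''(1-r)=f''(r)$; in particular, it holds in the model case.
\end{theorem}

If $\mu_\infty\notin[k_-,k_+]$, then $\rho_\infty$ is constant. If $\mu_\infty\in I$, we split $\Ob$ into
$$
 E_\pm:=\{\rho_\infty=r_\pm(\mu_\infty)\}\qquad\hbox{and}\qquad Z:=\{\rho_\infty=r_u(\mu_\infty)\}.
$$
The sets $E_\pm$ turn out to be open. We call the data \emph{segregating} if $\mu(t)$ converges uniformly to some $\mu_\infty\in I$, both $E_\pm$ are nonempty, and
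\begin{equation}
 |Z|=0,\qquad Z=\partial E_+=\partial E_-.\label{seg}
\end{equation}

\begin{theorem}\label{Gen}
Assume \eqref{ND}.

\noindent{\rm(i)} For every $\mu_0$ there is a residual subset of $X$ whose elements $\rho_0$ have this property: if $\mu_\infty\in I$, then \eqref{seg} holds. Hence either the data are segregating, or $\rho_\infty$ is one of the constants $r_\pm(\mu_\infty)$.

\noindent{\rm(ii)} Let $k\in I$, and let $E$ be a nonempty smooth open set with $\overline E\subset\Omega$. There are segregating data with $\mu_0\equiv k$ and $\rho_0\in C^\infty(\Ob)$ for which $|\mu_\infty-k|$ and $|E_+\triangle E|$ are arbitrarily small.
\end{theorem}

We now describe the slow motion that follows. Given segregating data, set
\begin{align*}
 &D(x):=\dist(x,E_+)-\dist(x,E_-),\qquad v(\ell):=|\{D<\ell\}|,\\
 &A(k,v):=k^2\bigl(v\,a(r_+(k))+(|\Omega|-v)\,a(r_-(k))\bigr),\qquad A_\infty:=A(\mu_\infty,|E_+|).
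\end{align*}
The \emph{front problem} is to find $\ell\in C^1([0,\infty))$ and $\hm\in C^0([0,\infty);I)$ such that
\begin{equation}
 \ell'(\tau)=\gamma(\hm(\tau)),\qquad A\bigl(\hm(\tau),v(\ell(\tau))\bigr)=A_\infty,\qquad\ell(0)=0.\label{front}
\end{equation}
The associated order parameter is
$$
 \hr(\tau):=r_+(\hm(\tau))\ \hbox{ in }\{D<\ell(\tau)\},\qquad\hr(\tau):=r_-(\hm(\tau))\ \hbox{ elsewhere}.
$$

\begin{theorem}\label{Main}
Let $\Omega$ be convex, and let the data be segregating with $\mu_\infty\neq\kM$. Then \eqref{front} has a unique solution. As $\tau\to\infty$, $\hm(\tau)$ and $v(\ell(\tau))$ converge monotonically to limits $\hm_\infty\in I$ and $v_\infty$, and either $\hm_\infty=\kM$ or $v_\infty\in\{0,|\Omega|\}$. As $\sigma\searrow0$,
\begin{align}
 &\sup_{0\leq t<\infty}\bigl\|\mus(t)-\mu(t)-\hm(\sq\,t)+\mu_\infty\bigr\|\to0,\label{convmu}\\
 &\sup_{0\leq t\leq T_\sigma}\bigl\|\rhos(t)-\rho(t)-\hr(\sq\,t)+\rho_\infty\bigr\|\to0\qquad\hbox{whenever }\sigma T_\sigma\to0.\label{convrho}
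\end{align}
If $v_\infty\in\{0,|\Omega|\}$, then \eqref{convrho} also holds with the supremum over all $t\geq0$.
\end{theorem}

\begin{corollary}\label{Cor}
Let the assumptions of Theorem~\ref{Main} hold.

\noindent{\rm(i)} The difference $(\mus-\mu,\rhos-\rho)$ tends to zero in $L^\infty(0,T_\sigma;H\times H)$ if and only if $\sq\,T_\sigma\to0$.

\noindent{\rm(ii)} For any times $T_\sigma$ with $\sq\,T_\sigma\to\infty$, however large, $\mus(T_\sigma)$ tends uniformly to $\hm_\infty\neq\mu_\infty$, the distance from $\rhos(T_\sigma)$ to $\{r_\pm(\hm_\infty)\}$ tends to zero in $H$, and $|\{\rhos(T_\sigma)>r_u(\hm_\infty)\}|\to v_\infty$.
\end{corollary}

\begin{remark}
Since $A$ increases in both arguments, $\hm_\infty=\kM$ exactly when $\kM>0$ and $A(\kM,0)\leq A_\infty\leq A(\kM,|\Omega|)$. In that case $v_\infty$ is given by the lever rule $A(\kM,v_\infty)=A_\infty$. For the symmetric potential, that is, \eqref{log} with $c_2=0$, we have $\kM=0$. The segregation predicted by the limit problem is then transient: the phase $r_-$ disappears at a time of order $\sigma^{-1/2}$.
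\end{remark}

\begin{remark}
Unlike \cite{CGKS}, we do not need $g$ to be concave, but we do not treat variable mobilities or obstacle potentials. Theorem~\ref{Main} makes no claim for the borderline values $\mu_\infty\in\{0,k_-,\kM,k_+\}$. Nor does it describe the shape of the phases at times of order $\sigma^{-1}$, when curvature is expected to act.
\end{remark}

We close the section with some tools and conventions. We use the embeddings $V\subset L^6(\Omega)$ and $W\subset C^0(\Ob)$, and Agmon's inequality
\begin{equation}
 \|w\|_\infty^2\leq c\,\|\nabla w\|\,\|\Delta w\|\qquad\hbox{for $w\in W$ with zero mean.}\label{agmon}
\end{equation}
If $\dt w-\sigma\Delta w=h$ in a cylinder $Q=\Omega\times(t_0,t_1)$, with $\dn w=0$ and $w(t_0)=0$, then
\begin{equation}
 \|\dt w\|_{L^p(Q)}\leq C_p\|h\|_{L^p(Q)}\qquad(1<p<\infty),\label{maxreg}
\end{equation}
where $C_p$ is independent of $\sigma$, $t_0$ and $t_1$. This is the maximal regularity theorem of \cite{Lamb}, after a rescaling of time. A function is \emph{bounded in} $L^p_u$ if its norms in $L^p(\Omega\times(t,t+1))$ are bounded independently of $t\geq0$ and $\sigma$. For any solution we write
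$$
 m(t):=\frac1{|\Omega|}\iO\mu(t),\qquad e(t):=\|\mu(t)-m(t)\|_\infty+|m'(t)|,\qquad\calA(t):=\iO a(\rho(t))\mu(t)^2.
$$
The letter $c$ denotes positive constants that may vary from line to line and never depend on $\sigma$ or on time. In Section~\ref{Est} they depend on $\rho_{0\sigma}$ only through the bound in \eqref{datas} and a compact subset of $(0,1)$ containing its values.

\section{Uniform estimates}\label{Est}

Let $\sigma>0$, and drop the index $\sigma$. On each bounded time interval $\mu$ is bounded, so comparison with constants keeps $\rho$ away from $0$ and $1$. By parabolic regularity, the solution is then smooth for $t>0$, which justifies the computations below.

\step{First a priori estimate}
We test \eqref{eqmu} by $\mu$. We also test \eqref{eqrho} by $\dt\rho$ and use \eqref{eqmu} in the form
\begin{equation}
 \dt(a(\rho)\mu)-\Delta\mu=\mu\,g'(\rho)\,\dt\rho.\label{cons}
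\end{equation}
This gives
\begin{equation}
 \calA'=-2\|\nabla\mu\|^2,\qquad\frac d{dt}\iO\Bigl(\frac\sigma2|\nabla\rho|^2+f(\rho)-a(\rho)\mu\Bigr)=-\|\dt\rho\|^2.\label{energy}
\end{equation}
Since $f$ is bounded below and $\sigma\|\nabla\rho_{0\sigma}\|^2\leq c$ by \eqref{datas}, we obtain
\begin{equation}
 \sup_{t\geq0}\|\mu\|^2+\int_0^\infty\bigl(\|\nabla\mu\|^2+\|\dt\rho\|^2\bigr)\leq c.\label{first}
\end{equation}
By interpolation, $\mu$ is bounded in $L^{10/3}_u$.

\step{Second a priori estimate}
We claim that, for $2\leq p<\infty$, a bound for $\mu$ in $L^p_u$ implies one for $\dt\rho$. Choose $L$ such that $\beta(r):=f'(r)+Lr$ is increasing, and let $B\geq0$ be the primitive of $|\beta|^{p-2}\beta$ that vanishes at the zero of $\beta$. Then $B\leq1+|\beta|^p$. Testing \eqref{eqrho} by $|\beta(\rho)|^{p-2}\beta(\rho)$ yields
$$
 \frac d{dt}\iO B(\rho)+\frac12\iO|\beta(\rho)|^p\leq c\iO(1+\mu^p).
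$$
Hence $\iO B(\rho)$ is bounded, and $f'(\rho)$ is bounded in $L^p_u$. The claim follows from \eqref{maxreg}, applied to $\rho-\rho_{0\sigma}$ on $(0,2)$ and to the product of $\rho$ with a cutoff function of time on later intervals.

We use the claim with $p=3$ and test \eqref{eqmu} by $\dt\mu$:
\begin{equation}
 \|\dt\mu\|^2+\frac d{dt}\|\nabla\mu\|^2\leq c\,\|\mu\,\dt\rho\|^2\leq c\,\|\dt\rho\|_3^2\,\|\mu\|_V^2.\label{testmut}
\end{equation}
By \eqref{first} and the uniform Gronwall lemma, $\mu$ is bounded in $L^\infty(0,\infty;V)$. The claim with $p=6$ now shows that $\dt\rho$ is bounded in $L^6_u$.

\step{Third a priori estimate}
For $p\geq4$, set $w:=\mu^{p/2}$ and $y_p:=\iO a(\rho)\mu^p$. We test \eqref{eqmu} by $p\mu^{p-1}$ and use $\|w\|_3\leq c\|w\|_1^{1/5}\|w\|_V^{4/5}$ to find
$$
 y_p'+3\|\nabla w\|^2\leq c\,p\,\|\dt\rho\|_3\|w\|_3^2\leq\|w\|_V^2+c\,p^5\|\dt\rho\|_3^5\,\|w\|_1^2.
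$$
The compactness inequality $\|w\|^2\leq\eps\|\nabla w\|^2+c_\eps\|w\|_1^2$ turns this into
$$
 y_p'+y_p\leq c\,p^5\bigl(1+\|\dt\rho\|_3^5\bigr)\,y_{p/2}^2.
$$
Therefore $\sup_ty_p\leq y_p(0)+c\,p^5(\sup_ty_{p/2})^2$. Iterating over $p=2^j$ bounds $\mu$ uniformly. By comparison with constants in \eqref{eqrho}, there are $\rho_*,\rho^*\in(0,1)$, independent of $\sigma$, such that
\begin{equation}
 0\leq\mu\leq c\quad\hbox{and}\quad\rho_*\leq\rho\leq\rho^*\qquad\hbox{in }\Omega\times(0,\infty).\label{third}
\end{equation}

\step{Fourth a priori estimate}
From \eqref{third}, the first inequality in \eqref{testmut}, and \eqref{eqmu}, we infer for every $t_0\geq0$ that
\begin{equation}
 \int_{t_0}^\infty\bigl(\|\dt\mu\|^2+\|\Delta\mu\|^2\bigr)\leq c\Bigl(\|\nabla\mu(t_0)\|^2+\int_{t_0}^\infty\|\dt\rho\|^2\Bigr)\leq c.\label{fourth}
\end{equation}
The function $q:=\dt\rho$ satisfies the Neumann condition and
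\begin{equation}
 \dt q-\sigma\Delta q=F_r(\rho,\mu)\,q+g'(\rho)\,\dt\mu.\label{eqq}
\end{equation}
The right-hand side is bounded in $L^2(0,\infty;H)$, and $q(0)$ is bounded in $H$ by \eqref{datas}. Let $\vartheta(t):=\min\{t,1\}$. Testing \eqref{eqq} by $q$ and then by $\vartheta\,\dt q$, we get
\begin{equation}
 \sup_{t\geq0}\|q\|^2+\int_0^\infty\vartheta\,\|\dt q\|^2\leq c.\label{estq}
\end{equation}
Together with \eqref{first}, this gives $\sum_j\sup_{[j,j+1]}\|q\|^2\leq c$. As $q$ is bounded in $L^3_u$, it follows that $\int_0^\infty\|q\|^2\|q\|_3^2\leq c$. Now we differentiate \eqref{eqmu} in time and test by $\dt\mu$:
\begin{align*}
 \frac12\frac d{dt}\iO a(\rho)|\dt\mu|^2+\|\nabla\dt\mu\|^2
 &=-\iO\bigl(2g'(\rho)q\,\dt\mu+\mu g''(\rho)q^2+\mu g'(\rho)\dt q\bigr)\dt\mu\\
 &\leq\frac12\|\nabla\dt\mu\|^2+c\bigl(\|\dt\mu\|^2+\|\dt q\|^2+\|q\|^2\|q\|_3^2\bigr).
\end{align*}
For the first term we used $\|q\|\leq c$ and the compactness of $V\subset L^4(\Omega)$. Multiplying by $\vartheta$, integrating, and comparing terms in \eqref{eqmu}, we conclude that
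\begin{equation}
 \int_0^\infty\vartheta\,\|\dt\mu\|_V^2+\sup_{t\geq1}\bigl(\|\dt\mu\|+\|\mu\|_W\bigr)\leq c.\label{fifth}
\end{equation}
Finally, $\|\dt\mu\|_4\leq c\|\dt\mu\|^{1/4}(\vartheta^{1/2}\|\dt\mu\|_V)^{3/4}\vartheta^{-3/8}$, and H\"older's inequality with exponents $8$, $8/3$, $2$ bounds its integral over unit time intervals. The same then holds for $\|\Delta\mu\|_4$. Since $W^{2,4}(\Omega)\subset C^1(\Ob)$,
\begin{equation}
 \sup_{t\geq0}\int_t^{t+1}\|\nabla\mu\|_\infty\leq c.\label{lip}
\end{equation}

\step{Passage to the limit}
We prove Proposition~\ref{Finite}. By the above estimates and the Aubin--Lions lemma, a subsequence of $\mus$ converges to some $\mu$ in $L^2(0,T;C^0(\Ob))$ and in the spaces of the statement, for every $T$. Let $\rho\in C^0(\Ob\times[0,\infty))$ solve $\dt\rho=F(\rho,\mu)$ with $\rho(0)=\rho_0$. The Neumann heat semigroup is contractive and strongly continuous on $C^0(\Ob)$. Hence Duhamel's formula for \eqref{eqrho} gives
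$$
 \|(\rhos-\rho)(t)\|_\infty\leq o(1)+c\int_0^t\|\rhos-\rho\|_\infty\qquad\hbox{uniformly for }t\leq T,
$$
and $\rhos\to\rho$ uniformly. The convergence of $\dt\rhos$ follows by interpolation with \eqref{estq}. We can now pass to the limit in \eqref{eqmu}. The limit satisfies \eqref{energy} and \eqref{eqq} with $\sigma=0$, and it inherits all the bounds above. Taking $\rho_{0\sigma}=(1-\sigma\Delta)^{-1}\rho_0$, we see that these bounds depend on $\rho_0$ only through a compact subset of $(0,1)$ containing its values.

For uniqueness we argue as in \cite{CGKS}. Take two solutions with $\sigma=0$ and the same $\mu_0$, and set $w:=\mu_1-\mu_2$, $r:=\rho_1-\rho_2$. Then $|\dt r|\leq c(|r|+|w|)$, and the right-hand side of \eqref{cons} is a Lipschitz function of $(\mu,\rho)$. We integrate the difference of \eqref{cons} in time and test by $w$. As $(a(\rho_1)\mu_1-a(\rho_2)\mu_2)w\geq\frac12w^2-c\,r^2$, we obtain on $(0,T)$
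$$
 \frac14\|w\|^2+\frac12\frac d{dt}\Bigl\|\int_0^t\nabla w\Bigr\|^2\leq c_T\Bigl(\|r(0)\|^2+\int_0^t\bigl(\|w\|^2+\|r\|^2\bigr)\Bigr),
$$
and the same bound holds for $\|r(t)\|^2$. By the Gronwall lemma,
\begin{equation}
 \|w\|_{L^2(0,T;H)}+\|r\|_{C^0([0,T];H)}\leq c_T\|r(0)\|.\label{dep}
\end{equation}
Continuity of the data was not used for \eqref{dep}. This proves uniqueness, and hence the convergence of the whole family.\qed

\step{An estimate for separated phases}
The next lemma is the key to the long time scales. Its constants do not depend on the length of the time interval.

\begin{lemma}\label{Slave}
Let $\lambda>0$, and let $K\subset(0,\infty)$ be compact. There are $\omega_0,C>0$ with the following property. Let $\sigma\in[0,1]$ and $1\leq t_0<t_1$, and suppose that $m\in K$ and $\|\mu-m\|_\infty\leq\omega_0$ on $[t_0,t_1]$. Set
$$
 N(t):=\{x:\ F_r(\rho,\mu)(x,t)>-\lambda\},\qquad\eps:=\|\dt\rho(t_0)\|^2+\|\nabla\mu(t_0)\|^2+\sup_{[t_0,t_1]}|N(t)|^{1/3}.
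$$
Then
\begin{equation}
 \sup_{[t_0,t_1]}\bigl(\|\mu-m\|_\infty+|\calA-\calA(t_0)|\bigr)+\|e\|_{L^2(t_0,t_1)}\leq C\eps^{1/4}.\label{slave}
\end{equation}
\end{lemma}

\begin{proof}
Note that $\eps\leq c$. Let $b:=\max\{-F_r(\rho,\mu),\lambda\}$. Using \eqref{eqq}, we split $q=q_1+q_2$, where
\begin{align*}
 &\dt q_1-\sigma\Delta q_1+bq_1=g'(\rho)\dt\mu,&&q_1(t_0)=q(t_0),\\
 &\dt q_2-\sigma\Delta q_2+bq_2=(b+F_r(\rho,\mu))\,q,&&q_2(t_0)=0,
\end{align*}
with Neumann conditions if $\sigma>0$. The source in the second equation vanishes outside $N(t)$, so its norm in $L^{6/5}(\Omega)$ is at most $c\,\eps\|q\|$. Since $b\geq\lambda$ and the heat semigroup is positive and contractive in $L^{6/5}(\Omega)$, we have $\|q_2(t)\|_{6/5}\leq c\,\eps\int_{t_0}^te^{-\lambda(t-s)}\|q(s)\|\,ds$. Thus, by \eqref{first},
\begin{equation}
 \|q_2\|_{L^2(t_0,t_1;L^{6/5}(\Omega))}\leq c\,\eps.\label{q2}
\end{equation}
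Testing \eqref{eqmu} by $\mu-m$ gives
\begin{equation}
 \|\nabla\mu\|\leq c\bigl(\|\dt\mu\|+\|q_1\|+\|q_2\|_{6/5}\bigr).\label{ell}
\end{equation}
Next, we test the equation for $q_1$ by $q_1$, test \eqref{eqmu} by $\dt\mu/m$, and add. The two terms containing $g'(\rho)q_1\dt\mu$ cancel up to the factor $1-\mu/m$, and so
\begin{align*}
 &\frac12\frac d{dt}\Bigl(\|q_1\|^2+\frac{\|\nabla\mu\|^2}m\Bigr)+\lambda\|q_1\|^2+\frac{\|\dt\mu\|^2}m\\
 &\qquad\leq c\,\omega_0\|q_1\|\,\|\dt\mu\|+c\,\|q_2\|_{6/5}\|\dt\mu\|_V+c\,|m'|\,\|\nabla\mu\|^2.
\end{align*}
We have $|m'|\leq c\|\dt\mu\|$ and, by \eqref{fifth}, $\|\nabla\mu\|^2\leq\|\mu-m\|\,\|\Delta\mu\|\leq c\,\omega_0$. In view of \eqref{ell}, the last term is therefore at most $c\,\omega_0^{1/2}(\|\dt\mu\|^2+\|q_1\|^2+\|q_2\|_{6/5}^2)$. For small $\omega_0$ we absorb the terms in $\|q_1\|$ and $\|\dt\mu\|$ into the left-hand side. Integrating, and using \eqref{q2}, \eqref{fifth} and \eqref{ell}, we arrive at
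$$
 \sup_{[t_0,t_1]}\|\nabla\mu\|^2+\int_{t_0}^{t_1}\bigl(\|\dt\mu\|^2+\|\nabla\mu\|^2\bigr)\leq c\,\eps.
$$
Now \eqref{slave} follows from \eqref{agmon}, \eqref{energy}, \eqref{fourth} and \eqref{fifth}.
\end{proof}

\section{Properties of the limit problem}\label{Lim}

Throughout this section $\sigma=0$, so that $\dt\rho=F(\rho,\mu)=g'(\rho)(\mu-\varphi(\rho))$. By the estimates of Section~\ref{Est}, both $\mu-m$ and $\dt\rho$ belong to $H^1(1,\infty;H)$, and $\mu(t)$ is bounded in $W$ for $t\geq1$. Therefore
\begin{equation}
 \|\mu(t)-m(t)\|_\infty\to0\quad\hbox{and}\quad\|F(\rho(t),\mu(t))\|\to0\qquad\hbox{as }t\to\infty.\label{quasi}
\end{equation}

\step{Proof of Theorem~\ref{Stab}}
For $k>0$, define
$$
 H_k(s):=\frac{(s^2-k^2)^+}{2k^2}\quad(s\geq0),\qquad G_k(r):=\int_0^r{\bf 1}_{\{\varphi>k\}}\,g'.
$$
The function $H_k$ is convex, and $sH_k'(s)-2H_k(s)={\bf 1}_{\{s>k\}}$. Multiplying \eqref{eqmu} by $H_k'(\mu)$, we find
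$$
 \dt\bigl(a(\rho)H_k(\mu)+G_k(\rho)\bigr)=H_k'(\mu)\Delta\mu-\bigl({\bf 1}_{\{\mu>k\}}-{\bf 1}_{\{\varphi(\rho)>k\}}\bigr)g'(\rho)^2\bigl(\mu-\varphi(\rho)\bigr).
$$
The right-hand side has a nonpositive integral over $\Omega$. Hence $\iO(a(\rho)H_k(\mu)+G_k(\rho))$ has a limit $S_k$ as $t\to\infty$. Likewise, $\calA(t)$ has a limit $\calA_\infty$.

Suppose that $m(t)$ does not converge. Then there is an interval $[k_1,k_2]\subset(0,\infty)$, containing neither of $k_\pm$, all of whose points are taken by $m$ at arbitrarily large times. In particular $\calA_\infty>0$. If the interval lies outside $[k_-,k_+]$, then \eqref{quasi} gives $\calA_\infty=|\Omega|\,k^2a(\varphi^{-1}(k))$ for all $k\in[k_1,k_2]$. This is impossible, since the right-hand side is strictly increasing.

Hence $[k_1,k_2]\subset I$. By \eqref{quasi}, along suitable times at which $m=k_i$, the distribution of $\rho$ converges to a measure $\sum_j\lambda_{ij}\delta_{r_j(k_i)}$, where $j\in\{-,u,+\}$. Computing $S_k$ along both sequences, we obtain for $k_1<k<k_2$
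$$
 \sum_j\lambda_{1j}G_k(r_j(k_1))=S_k=\frac{\calA_\infty}2\Bigl(\frac1{k^2}-\frac1{k_2^2}\Bigr)+\sum_j\lambda_{2j}G_k(r_j(k_2)).
$$
On the other hand,
$$
 G_k(r)=g(\min\{r,r_u(k)\})-g(\min\{r,r_-(k)\})+g(r)-g(\min\{r,r_+(k)\}).
$$
If $\varphi(r)\in\{k_1,k_2\}$, no difference $r-r_j(k)$ changes sign for $k\in(k_1,k_2)$. So $k\mapsto G_k(r)$ is there a linear combination of $1$ and the $g\circ r_j$. This contradicts \eqref{ND}, and therefore $\mu(t)\to\mu_\infty$ uniformly.

For each $x$, a level $r$ with $F(r,\mu_\infty)\neq0$ can be crossed by $\rho(x,\cdot)$ in only one direction at large times. As $F(\cdot,\mu_\infty)$ has finitely many zeros, $\rho(x,t)$ converges, necessarily to one of them.

Finally, let $g$ be affine and $f$ analytic with $f''(1-r)=f''(r)$. Suppose that $k^{-2}=b_0+\sum_jb_jr_j(k)$ on a subinterval of $I$. By analyticity this holds on all of $I$. The right-hand side is bounded, so $k_->0$ and $I=(k_-,k_+)$. As $k\nearrow k_+$, the roots $r_-$ and $r_u$ merge at a strict maximum of the analytic function $\varphi$. Thus $r_-'\to+\infty$ and $r_u'/r_-'\to-1$, while $r_+'$ stays bounded, and this forces $b_-=b_u$. In the same way $b_u=b_+$. By symmetry, $r_-+r_u+r_+-3/2$ is odd about the midpoint of $I$. Hence the second derivative of $k^{-2}$ vanishes at that point, which is absurd.\qed

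\step{Trapping}
Fix $k\in I$. There is $\lambda>0$ such that, for every small $\eta>0$, we can find $\omega>0$ with the following properties whenever $|k'-k|\leq\omega$:
\begin{equation}
 \begin{aligned}
 &k'\in I,\ \hbox{ and }\ F(r,k')F(r,k)>0\ \hbox{ if $|r-r_j(k)|\geq\eta$ for all $j$},\\
 &F_r(r,k')\geq\lambda\ \hbox{ if }|r-r_u(k)|\leq\eta,\qquad F_r(r,k')\leq-\lambda\ \hbox{ if }|r-r_\pm(k)|\leq\eta.
 \end{aligned}\label{trap}
\end{equation}
As long as $|\mu-k|\leq\omega$, the four sets $\{\pm(r-r_u(k))\geq\eta\}$ and $\{|r-r_\pm(k)|\leq\eta\}$ are then invariant for the equation $y'=F(y,\mu(x,t))$. Suppose that $\mu(t)\to\mu_\infty\in I$ uniformly, and take $k=\mu_\infty$ and $\eta$ arbitrarily small. Since $\rho(t)$ is continuous, we deduce that $E_\pm$ are open and that, as $t\to\infty$,
\begin{equation}
 \begin{aligned}
 &\rho(t)\to r_\pm(\mu_\infty)\ \hbox{ uniformly on compact subsets of }E_\pm,\\
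 &\dist\bigl(\rho(t),[r_-(\mu_\infty),r_+(\mu_\infty)]\bigr)\to0\ \hbox{ uniformly in }\Ob.
 \end{aligned}\label{locunif}
\end{equation}

\begin{lemma}\label{Sep}
Let $k,\eta,\omega$ be as in \eqref{trap}. Suppose that $\mu(t)\to\mu_\infty$ uniformly and that $|\mu-k|\leq\omega$ for $t\geq T$. If $y_i'=F(y_i,\mu(x_i,t))$ and $y_i(t)\to r_u(\mu_\infty)$ for $i=1,2$, with $y_i(0)\in[\rho_*,\rho^*]$, then
$$
 |y_1(0)-y_2(0)|\leq c_T|x_1-x_2|.
$$
In particular, the restriction of $\rho_0$ to $Z$ is Lipschitz continuous.
\end{lemma}

\begin{proof}
By invariance, $|y_i-r_u(k)|<\eta$ for $t\geq T$. So $d:=y_1-y_2$ solves $d'=bd+h$, where $|b|\leq c$, $b\geq\lambda$ for $t\geq T$, and $|h|\leq c\|\nabla\mu\|_\infty|x_1-x_2|$. Since $d$ is bounded, $d(0)=-\int_0^\infty\exp(-\int_0^tb)\,h(t)\,dt$. We conclude by \eqref{lip}.
\end{proof}

\begin{lemma}\label{Stable}
Let $(\mu,\rho)$ be either a solution with $\mu(t)\to\mu_\infty\in I$ uniformly and $|Z|=0$, or a stationary solution with $\mu\equiv\mu_\infty\in I$ and $\rho\in\{r_\pm(\mu_\infty)\}$ a.e. Let $\rho_0^n\in X$ take values in a fixed compact subset of $(0,1)$ and converge to $\rho(0)$ in $H$. Then the solutions with data $(\mu(0),\rho_0^n)$ satisfy $\mu^n\to\mu$ in $L^2(0,1;C^0(\Ob))$ and uniformly in $\Ob\times[1,\infty)$.
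\end{lemma}

\begin{proof}
On bounded time intervals, the convergence follows from \eqref{dep}, \eqref{fourth} and \eqref{fifth}. Hence there are $t_n\to\infty$ such that $\mu^n-\mu\to0$ uniformly in $\Ob\times[1,t_n]$ and $\rho^n(t_n)\to\rho_\infty$ in $H$. Then $\|\dt\rho^n(t_n)\|+\|\nabla\mu^n(t_n)\|\to0$.

Take $k=\mu_\infty$ in \eqref{trap}, and decrease $\omega$ so that Lemma~\ref{Slave} applies whenever $|\mu^n-k|\leq\omega$. Let $J_n$ be the maximal interval starting at $t_n$ on which this inequality holds. Outside a set of measure $o(1)$, we have $|\rho^n(t_n)-\rho_\infty|\leq\eta$, and this persists on $J_n$. So $\sup_{J_n}|N(t)|\to0$, and the left-hand side of \eqref{slave} tends to zero.

At the points of $E_\pm$ outside the exceptional set, $d:=\rho^n-r_\pm(m^n)$ satisfies $\dt|d|\leq-\lambda|d|+c\,e^n$. Thus $\|d\|\to0$ uniformly on $J_n$. As $\calA^n$ is constant on $J_n$ up to $o(1)$, we get $A(m^n,|E_+|)\to A(\mu_\infty,|E_+|)$ uniformly there. Since $\partial_kA>0$, it follows that $\mu^n\to\mu_\infty$ uniformly in $\Ob\times J_n$. By maximality, $J_n=[t_n,\infty)$ for large $n$.
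\end{proof}

\step{Proof of Theorem~\ref{Gen}}
Let $X_n$ be the set of those $\rho_0\in X$ that agree with some $n$-Lipschitz function on a set of measure at least $1/n$. It is closed, by the Arzel\`a--Ascoli theorem. Its interior is empty. Indeed, add to a smooth function a small, steep sawtooth function of one coordinate. The sum has a gradient of length greater than $n$ almost everywhere, so it agrees with an $n$-Lipschitz function only on a null set. Thus $X':=X\setminus\bigcup_nX_n$ is residual. By Lemma~\ref{Sep} and Lipschitz extension, $|Z|=0$ whenever $\rho_0\in X'$ and $\mu_\infty\in I$.

For $O$ in a countable base of open subsets of $\Ob$, let $Y_O^\pm$ be the set of $\rho_0\in X'$ with $\mu_\infty\in I$, $O\cap Z\neq\emptyset$ and $O\cap E_\pm=\emptyset$. Assertion (i) follows if these sets are nowhere dense. Let $\rho_0\in Y_O^+$ and $x_0\in O\cap Z$, and let $\delta>0$ be small. By Lemma~\ref{Sep}, the solution of $y'=F(y,\mu(x_0,t))$ with $y(0)=\rho_0(x_0)+\delta$ does not tend to $r_u(\mu_\infty)$. As it lies above $\rho(x_0,\cdot)$, it tends to $r_+(\mu_\infty)$. By Lemma~\ref{Stable} and \eqref{trap}, there is then $\eps>0$ such that $x_0$ belongs to the set $E_+$ of every datum $\tilde\rho_0$ with
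$$
 \|\tilde\rho_0-\rho_0\|_\infty<2\delta,\qquad\|\tilde\rho_0-\rho_0\|<\eps,\qquad\tilde\rho_0(x_0)>\rho_0(x_0)+\delta.
$$
These conditions define an open set that is disjoint from $Y_O^+$. It is nonempty, since we can add a narrow bump to $\rho_0$. As $\delta$ is arbitrary, $Y_O^+$ is nowhere dense, and the same argument applies to $Y_O^-$.

For (ii), let $d_E$ be the signed distance from $\partial E$, positive in $E$. Let $\psi$ be smooth, with $\psi(z)=r_\pm(k)$ for $\pm z\geq1$ and $\psi'>0$ in $(-1,1)$, and take $\rho_0^h:=\psi(d_E/h)$ for small $h>0$. By Lemma~\ref{Stable}, $\mu^h\to k$ in $L^2(0,1;C^0(\Ob))$ and uniformly for $t\geq1$. Fix a small $\eta$. By \eqref{trap}, for small $h$ the points with $\pm(\rho_0^h-r_u(k))\geq2\eta$ belong to $E_\pm$. At the other points, the derivative of $\rho_0^h$ along the normals to $\partial E$ is at least $c/h$. Lemma~\ref{Sep} applies with $T=1$ and a constant independent of $h$. Hence, for small $h$, each normal segment of the layer $\{|d_E|\leq h\}$ meets $Z$ at most once. Since $E_\pm$ are open, it meets $Z$ exactly once, with $E_+$ on one side and $E_-$ on the other. This gives \eqref{seg}, and $E_+\triangle E$ is contained in the layer.\qed

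\section{The asymptotic analysis for large times}\label{Long}

In this section we prove Theorem~\ref{Main}, so $\Omega$ is convex. The symbols $m$, $e$, $\calA$ now refer to $(\mus,\rhos)$. We may assume that $\sq\,T_\sigma\to\infty$ and $\sigma T_\sigma\to0$, since enlarging $T_\sigma$ only strengthens \eqref{convrho}. Given a starting time $t_0$, we set
$$
 S(t):=\sq\int_{t_0}^t\gamma(m(s))\,ds.
$$

\begin{lemma}\label{Bar}
For every compact interval $K\subset I$ there are $\eta_0,C>0$ with the following property. Let $1\leq t_0\leq t$ and $0<\eta\leq\eta_0$. Suppose that $m\in K$ on $[t_0,t]$, that $\|e\|_{L^2(t_0,t)}\leq\eta$, and that $r_-(m)-\eta\leq\rhos\leq r_+(m)+\eta$ at time $t_0$.

\noindent{\rm(a)} At time $t$ we have $r_-(m)-C\eta\leq\rhos\leq r_+(m)+C\eta$. If $|\rhos-r_\pm(m)|\leq\eta$ in $\Omega$ at time $t_0$, then $|\rhos-r_\pm(m)|\leq C\eta$ in $\Omega$ at time $t$.

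\noindent{\rm(b)} Let $\delta>0$, let $\sigma$ be small in terms of $\delta$, $K$ and the family $T_\sigma$, and let $t\leq T_\sigma$. Suppose that $|\rhos-r_\pm(m)|\leq\eta$ at time $t_0$ in a ball $B(x_0,R)$ with $x_0\in\Ob$, and that $R\pm S\geq4\delta$ on $[t_0,t]$. Then, at time $t$,
$$
 |\rhos-r_\pm(m)|\leq C(\eta+\sq/\delta)\qquad\hbox{in }B(x_0,R\pm S(t)-3\delta).
$$
\end{lemma}

\begin{proof}
Since $F_r<0$ at $r_\pm(k)$ and $U_z>0$, there are $\lambda,\Lambda,q_*>0$ such that
\begin{equation}
 F_r(r,k)\leq\Lambda U_z(z,k)-\lambda\qquad\hbox{for }k\in K,\ z\in\mathbb R,\ |r-U(z,k)|\leq q_*.\label{FMc}
\end{equation}
For (a), let $q'+\lambda q=C_1e$ with $q(t_0)=\eta$. Then $q\leq c\,\eta\leq q_*$ if $\eta_0$ is small. If $C_1$ is large, \eqref{FMc} with $z\to\pm\infty$ shows that $r_\pm(m)-q$ are subsolutions and $r_\pm(m)+q$ are supersolutions of \eqref{eqrho}. This proves (a).

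We prove (b) for the upper sign. Let $\varrho:=|x-x_0|$ if $|x-x_0|\geq\delta$, and $\varrho:=(\delta^2+|x-x_0|^2)/(2\delta)$ otherwise. Then $\varrho\in C^{1,1}$, $|\nabla\varrho|\leq1$, $|\Delta\varrho|\leq3/\delta$, and $\dn\varrho\geq0$ on $\Gamma$ by convexity. Define $q$ and $p$ by
$$
 q'+\lambda q=C_1(e+\sq/\delta),\quad q(t_0)=\eta+C_1\sq/\delta,\qquad p'=\Lambda\sq\,q,\quad p(t_0)=\delta.
$$
For small $\eta_0$ and $\sigma$ we have $q\leq c(\eta+\sq/\delta)\leq q_*$. Moreover, $\int_{t_0}^te\leq\eta\sqrt{T_\sigma}$, so that
$$
 p\leq\delta+c\bigl(\sq+\sigma/\delta+\sqrt{\sigma T_\sigma}+\sigma T_\sigma/\delta\bigr)\leq2\delta.
$$
Consider
$$
 y:=U(z,m)-q,\qquad z:=\frac{R+S-p-\varrho}{\sq}.
$$
Where $|\nabla\varrho|\neq1$, we have $z\geq\delta/\sq$, and so $|U_{zz}|\leq c\sq/\delta$. Using \eqref{wave} and \eqref{FMc}, we compute
\begin{align*}
 \dt y-\sigma\Delta y-F(y,\mus)
 &=F(U,m)-F(U-q,m)-\Lambda qU_z-q'+U_km'\\
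 &\qquad+(1-|\nabla\varrho|^2)U_{zz}+\sq\,U_z\Delta\varrho+(m-\mus)g'(y)\\
 &\leq-\lambda q-q'+c(e+\sq/\delta)\leq0
\end{align*}
if $C_1\geq c$. Also $\dn y\leq0$. At time $t_0$ we have $y\leq r_+(m)-\eta$ everywhere. Outside $B(x_0,R)$ we have $z\leq-\delta/\sq$, whence $y\leq r_-(m)-\eta$ there if $C_1$ is large. By comparison, $y\leq\rhos$ up to time $t$. In $B(x_0,R+S(t)-3\delta)$ we have $z\geq\delta/\sq$, which gives the required lower bound. The upper bound is contained in (a). For the lower sign, one uses in the same way the supersolution $U((\varrho+p+S-R)/\sq,m)+q$.
\end{proof}

From now on we assume $\mu_\infty>\kM$. The other case is obtained by exchanging the roles of the two phases.

\step{The front problem}
By \eqref{seg}, $\{D=0\}=Z$ is null. The other level sets of $D$ are null too, because a distance function has a gradient of unit length almost everywhere where it is positive. So $v$ is continuous, and $v(0)=|E_+|$. As $\Omega$ is connected, $v$ is strictly increasing on $[\min D,\max D]$.

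We have $\partial_kA>0$ and $\partial_vA>0$. Hence the constraint in \eqref{front} defines $\hm$ as a continuous nonincreasing function of $\ell$, as long as $\hm$ stays in $I$. The equation for $\ell$ thus has a continuous nonincreasing right-hand side, and it is uniquely solvable forward in time. Along the solution, $\ell$ is nondecreasing and $\kM\leq\hm\leq\mu_\infty$. Since also $\hm^2|\Omega|\max a\geq A_\infty$, the function $\hm$ stays in a compact subset of $I$, and the solution is global. If $\hm_\infty>\kM$, then $\ell\to\infty$ and $v_\infty=|\Omega|$. This proves the first part of the theorem. Note that $\hm$ and $\hr:[0,\infty)\to H$ are continuous and have limits at infinity, and that $\hm(\tau)<\mu_\infty$ for all $\tau>0$.

\step{The initial stage}
By Proposition~\ref{Finite} and a diagonal argument, we find $t_\sigma\to\infty$, with $\sq\,t_\sigma\to0$, such that the differences considered in that proposition tend to zero with $T=t_\sigma$. Then \eqref{convmu} and \eqref{convrho} hold on $[0,t_\sigma]$. By \eqref{quasi} and \eqref{fifth},
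\begin{equation}
 \|\mus(t_\sigma)-\mu_\infty\|_\infty+\|\nabla\mus(t_\sigma)\|+\|\dt\rhos(t_\sigma)\|\to0,\qquad\calA(t_\sigma)\to A_\infty,\label{start}
\end{equation}
and \eqref{locunif} holds with $\rhos(t_\sigma)$ in place of $\rho(t)$. For $t\geq t_\sigma$, the pair $(\mu(t),\rho(t))$ is within $o(1)$ of $(\mu_\infty,\rho_\infty)$. It therefore remains to compare $(\mus,\rhos)$ at time $t=t_\sigma+\tau/\sq$ with $(\hm(\tau),\hr(\tau))$.

\step{The motion of the fronts}
Fix $\tau_1>0$ with $\hm(\tau_1)>\kM$. We claim that, uniformly for $t=t_\sigma+\tau/\sq$ with $0\leq\tau\leq\tau_1$, and for every $\theta>0$,
\begin{equation}
 \begin{aligned}
 &\|\mus(t)-\hm(\tau)\|_\infty\to0,\qquad\sup_{\{|D-\ell(\tau)|\geq\theta\}}|\rhos(t)-\hr(\tau)|\to0,\\
 &\sup_\Omega\,\dist\bigl(\rhos(t),[r_-(\hm(\tau)),r_+(\hm(\tau))]\bigr)\to0.
 \end{aligned}\label{stage2}
\end{equation}
Choose a compact interval $K\subset I\cap(\kM,\infty)$ whose interior contains $\hm([0,\tau_1])$. Choose $\lambda>0$ with $F_r(r_\pm(k),k)\leq-2\lambda$ on $K$. Let $\omega\leq\min\{\omega_0,\eta_0\}$ be so small that, with $C$ from Lemma~\ref{Bar},
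\begin{equation}
 F_r(r,k')\leq-\lambda\qquad\hbox{if }k\in K,\ |k'-k|\leq\omega,\ |r-r_\pm(k)|\leq2C\omega.\label{omega}
\end{equation}
Take $t_0=t_\sigma$, and let $J_\sigma$ be the maximal subinterval of $[t_\sigma,t_\sigma+\tau_1/\sq]$ starting at $t_\sigma$ on which
\begin{equation}
 m(t)\in K,\qquad\|\mus(t)-m(t)\|_\infty\leq\omega,\qquad\|e\|_{L^2(t_\sigma,t)}\leq\omega.\label{boot}
\end{equation}
On $J_\sigma$ the function $S$ is nonnegative and increasing.

Fix $\theta>0$. We apply Lemma~\ref{Bar}(b), with $\eta=\omega$ and $t\in J_\sigma$, to three families of balls. At time $t_\sigma$, all of them lie in compact subsets of $E_\pm$ that depend only on $\theta$.
\begin{itemize}
\item Choose finitely many points $x_i\in E_+$ that are $\theta$-dense in $\overline{E_+}$, and $R>0$ such that the closed balls of radius $R$ around them lie in $E_+$. With $\delta=R/4$, the estimate for the upper sign holds in each $B(x_i,S(t))$.
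\item If $D(x)\leq-\theta$, use $B(x,\theta/2)$ and $\delta=\theta/8$. The estimate for the upper sign holds at $x$.
\item If $D(x)\geq S(t)+2\theta$, use $B(x,S(t)+\theta)\subset\{D\geq\theta\}$ and $\delta=\theta/4$. The estimate for the lower sign holds at $x$.
\end{itemize}
The first two families cover $\{D\leq S(t)-2\theta\}$. So, for small $\sigma$ and all $t\in J_\sigma$,
\begin{equation}
 |\rhos(t)-r_\pm(m(t))|\leq C\eta+c_\theta\sq\qquad\hbox{where }\pm(S(t)-D)\geq2\theta.\label{phases}
\end{equation}
By \eqref{omega}, $N(t)\subset\{|D-S(t)|<2\theta\}$. Since $v$ is uniformly continuous and $\theta$ is arbitrary, $\sup_{J_\sigma}|N(t)|\to0$. Lemma~\ref{Slave} and \eqref{start} now give
\begin{equation}
 \sup_{J_\sigma}\bigl(\|\mus-m\|_\infty+|\calA-A_\infty|\bigr)+\|e\|_{L^2(J_\sigma)}\to0.\label{improved}
\end{equation}
We can therefore repeat the application of Lemma~\ref{Bar} with $\eta=\eta_\sigma\to0$, and \eqref{phases} holds with a right-hand side that tends to zero. Inserting this into the definition of $\calA$, we obtain
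$$
 \sup_{J_\sigma}\bigl|A(m,v(S))-A_\infty\bigr|\to0,\qquad\hbox{while}\qquad\frac{dS}{d\tau}=\gamma(m).
$$
As functions of $\tau$, the $S$ are uniformly Lipschitz continuous. Along a subsequence, the rescaled intervals converge and $S$ converges uniformly. Since $\partial_kA\geq c$ on $K$, so does $m$, and the limit solves \eqref{front}. By uniqueness, $S-\ell\to0$ and $m-\hm\to0$ uniformly on $J_\sigma$, for the whole family. Together with \eqref{improved}, this shows that all the conditions \eqref{boot} hold strictly at the end of $J_\sigma$ for small $\sigma$. Hence $J_\sigma$ is the whole interval, and \eqref{stage2} follows from \eqref{phases} and Lemma~\ref{Bar}(a).

\step{Exhaustion of one phase}
Suppose that $\hm_\infty>\kM$. Take $\tau_1$ with $\ell(\tau_1)>\max D$, so that $\hm=\hm_\infty$ and $\hr=r_+(\hm_\infty)$ for $\tau\geq\tau_1$. By \eqref{stage2}, $\rhos\to r_+(\hm_\infty)$ uniformly at time $t_\sigma':=t_\sigma+\tau_1/\sq$. Let $J_\sigma$ now be the maximal subinterval of $[t_\sigma,\infty)$ on which \eqref{boot} holds. Lemma~\ref{Bar}(a), started at $t_\sigma'$, shows that $N(t)=\emptyset$ for $t\in J_\sigma$ with $t\geq t_\sigma'$. So Lemma~\ref{Slave} gives \eqref{improved} again. A second use of Lemma~\ref{Bar}(a) yields $\rhos-r_+(m)\to0$ uniformly for these times. Hence $A(m,|\Omega|)\to A_\infty$, that is, $m\to\hm_\infty$, uniformly. It follows that $J_\sigma=[t_\sigma,\infty)$ for small $\sigma$, and \eqref{convmu} and \eqref{convrho} hold on the whole time axis.

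\step{Relaxation to the Maxwell value}
Suppose now that $\hm_\infty=\kM$, so that $\kM\in I$. Let $\tau^*:=\sup\{\tau:\hm(\tau)>\kM\}\in(0,\infty]$. As $\tau\nearrow\tau^*$, $\ell(\tau)$ increases to some $\ell_\infty\in(0,\max D]$, and $\hr(\tau)$ tends to the function $\hr_\infty$ that equals $r_+(\kM)$ in $\{D<\ell_\infty\}$ and $r_-(\kM)$ elsewhere. If $\tau^*$ is finite, $\ell$ is constant afterwards.

By a diagonal argument, \eqref{stage2} remains true with $\tau_1$ replaced by suitable $\tau_\sigma\to\tau^*$. On the last time interval of unit length covered in this way, $\mus\to\kM$ uniformly, and $\rhos\to\hr_\infty$ in $H$ uniformly in time. Testing \eqref{eqrho} by $\rhos$ on that interval shows that the time integral of $\sigma\|\nabla\rhos\|^2$ tends to zero. We can thus pick a time $\tilde t_\sigma$ in it at which $\sigma\|\nabla\rhos\|^2\to0$.

Let $\Psi:=f-\kM g-\min(f-\kM g)$. This function is nonnegative and vanishes exactly at $r_\pm(\kM)$. By \eqref{energy}, the functional
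$$
 \calL:=\iO\Bigl(\frac\sigma2|\nabla\rhos|^2+\Psi(\rhos)+\frac{a(\rhos)}{2\kM}(\mus-\kM)^2\Bigr)
$$
satisfies $\calL'=-\|\dt\rhos\|^2-\|\nabla\mus\|^2/\kM$. Moreover, $\calL(\tilde t_\sigma)\to0$. So $\calL$ and the total remaining dissipation tend to zero, uniformly for $t\geq\tilde t_\sigma$. Using \eqref{fifth}, \eqref{energy} and \eqref{fourth}, we deduce that, uniformly for these times,
\begin{equation}
 \|\mus-\kM\|_\infty+\bigl\|\dist(\rhos,\{r_\pm(\kM)\})\bigr\|+|\calA-A_\infty|\to0,\qquad\|e\|_{L^2(\tilde t_\sigma,\infty)}\to0.\label{maxw}
\end{equation}
This completes the proof of \eqref{convmu}. Since $A(\kM,v(\ell_\infty))=A_\infty$ and $\partial_vA>0$, it also gives
\begin{equation}
 \sup_{t\geq\tilde t_\sigma}\Bigl|\,\bigl|\{\rhos(t)>r_u(\kM)\}\bigr|-v(\ell_\infty)\Bigr|\to0.\label{vol}
\end{equation}
If $\ell_\infty=\max D$, then $v(\ell_\infty)=|\Omega|$, and \eqref{convrho} follows on the whole time axis.

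\step{Persistence of the pattern}
We are left with $0<\ell_\infty<\max D$ and $\tilde t_\sigma\leq t\leq T_\sigma$. We restart $S$ at $t_0=\tilde t_\sigma$. By \eqref{stage2} and \eqref{maxw}, Lemma~\ref{Bar} applies with $\eta\to0$ to all balls contained in a fixed compact subset of $\{D<\ell_\infty\}$ or of $\{D>\ell_\infty\}$. We show that the volume constraint \eqref{vol} keeps $S$ small.

Fix $b\in(0,\ell_\infty/4)$. Since $\Omega$ is connected, the $b$-neighborhood of $\{D>\ell_\infty\}$ has measure greater than $|\Omega|-v(\ell_\infty)$. Choose $b'\in(0,b)$ so small that the same is true for the $b$-neighborhood of
$$
 P:=\{D\geq\ell_\infty+3b'\}.
$$
Let $t\leq T_\sigma$ be such that $-b\leq S\leq b'$ on $[\tilde t_\sigma,t]$. We apply Lemma~\ref{Bar}(b) with $\delta=b'/12$ to the balls of radius $\ell_\infty-b'/4$ centered in $E_+$, and to the balls of radius $2b'$ centered in $P$. Uniformly in $t$, we obtain
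\begin{equation}
 \begin{aligned}
 &\rhos(t)=r_+(\kM)+o(1)&&\hbox{where }D<\ell_\infty+S(t)-b'/2,\\
 &\rhos(t)=r_-(\kM)+o(1)&&\hbox{where }\dist(\cdot,P)\leq b'-S(t).
 \end{aligned}\label{pin}
\end{equation}
If $S(t)=b'$, the first set has measure $v(\ell_\infty+b'/2)>v(\ell_\infty)$. If $S(t)=-b$, the second set contains the $b$-neighborhood of $P$. For small $\sigma$, either case contradicts \eqref{vol}. Hence $S$ stays in $(-b,b')$ up to time $T_\sigma$. By \eqref{pin}, $\rhos(t)\to\hr_\infty$ uniformly outside $\{|D-\ell_\infty|\leq3b\}$, for $\tilde t_\sigma\leq t\leq T_\sigma$. As $b$ is arbitrary and $v$ is continuous, \eqref{convrho} follows. Theorem~\ref{Main} is proved.\qed

\step{Proof of Corollary~\ref{Cor}}
If $\sq\,T_\sigma\to0$, the correctors in \eqref{convmu} and \eqref{convrho} tend to zero on $[0,T_\sigma]$. Otherwise, there is $\tau>0$ with $\tau/\sq<T_\sigma$ along a sequence. By \eqref{convmu}, $\mus-\mu$ at time $\tau/\sq$ then tends to $\hm(\tau)-\mu_\infty\neq0$. This proves (i).

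In (ii), the uniform convergence of $\mus(T_\sigma)$ follows from \eqref{convmu} and \eqref{fifth}. The statements on $\rhos$ follow from \eqref{convrho} on the whole time axis if one phase is exhausted. If not, they follow from \eqref{stage2} with $\tau_1=\tau_\sigma$ when $T_\sigma\leq\tilde t_\sigma$, and from \eqref{maxw} and \eqref{vol} when $T_\sigma\geq\tilde t_\sigma$.\qed

\end{document}
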